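\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,graphicx}
\newcommand{\case}[1]{\medskip\noindent$\square$\ \underline{#1}:\par\nopagebreak\smallskip}
\newcommand{\Ofive}{\mathcal{O}_5}

\title{\textbf{The Minimal Field Content for One-loop, Two-loop and Three-loop Dirac Neutrino Mass at $d=5$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many new multiplets are needed to generate Dirac neutrino masses at one, two and three loops in the $U(1)_{B-L}$ model with right-handed neutrino charges $\{5,-4,-4\}$ and a singlet scalar of charge $3$. We classify all extensions by at most two scalars or vector-like fermions, for arbitrary representations and to all loop orders. Exactly ten are free of tree-level masses and give two massive neutrinos. Eight of them are one-loop models and two are two-loop models. Two multiplets therefore suffice at two loops, where the smallest earlier models use four. At three loops three multiplets are necessary and sufficient. Three is also the exact minimum at two loops if one allows only scalars, allows only color singlets, or requires a dark matter candidate. For each new multi-loop model we show that all lower-order masses vanish and that the leading contribution is finite and non-zero.
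\end{abstract}

\section{Introduction}\label{intro}

Oscillation data require at least two massive neutrinos, and they leave open whether these are Dirac or Majorana particles. Dirac masses are naturally small if a symmetry forbids the tree-level Yukawa coupling and loops generate it once the symmetry is broken. A simple choice is gauged $U(1)_{B-L}$ with the anomaly-free right-handed neutrino charges $\{5,-4,-4\}$ \cite{Montero,MaSri}, broken by a singlet $\sigma$ of charge $3$. The unbroken $\mathcal Z_3$ then forbids Majorana masses to all orders.

We use left-handed Weyl fields, so that $u,d,e,N_{1,2},N_0$ are the conjugates of the right-handed fermions. Under $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_{B-L}$ the \emph{original} fields are
\begin{gather}
Q(3,2,\tfrac16,\tfrac13),\quad u(\bar3,1,-\tfrac23,-\tfrac13),\quad d(\bar3,1,\tfrac13,-\tfrac13),\quad L(1,2,-\tfrac12,-1),\quad e(1,1,1,1),\nonumber\\
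N_{1,2}(1,1,0,4),\quad N_0(1,1,0,-5),\quad H(1,2,\tfrac12,0),\quad \sigma(1,1,0,3).\label{fields}
\end{gather}
The Standard Model (SM) Yukawa terms are $y_u(Q\epsilon H)u+y_d(H^\dagger Q)d+y_e(H^\dagger L)e$. The leading neutrino mass operator is
\begin{equation}
-\mathcal L_5=\frac{h_{\alpha a}}{\Lambda}\,(\Ofive)_{\alpha a}+h.c.,\qquad (\Ofive)_{\alpha a}=(L_\alpha\epsilon H)\,N_a\,\sigma^*,\qquad a=1,2.
\end{equation}

The one-loop diagrams for $\Ofive$ were classified in Ref.~\cite{YaoDing} and realized with these charges in Refs.~\cite{Calle,Bonilla}. Saad \cite{Saad} studied extensions by color-singlet scalars. Not counting $\sigma$, his smallest models have two multiplets at one loop and four at two loops. At three loops he found four, using a $d=7$ operator, and at least six at $d=5$. Jana, Vishnu P.K.\ and Saad \cite{JVS} also allowed vector-like fermions and color, and selected forty economical models from the one-loop and two-loop topologies. Each of their two-loop models has at least four new multiplets. Two-loop diagrams at $d=4$ were classified in Ref.~\cite{CCPS}, and recent one-loop studies include Refs.~\cite{Majumdar,Escalona}. We know of no smaller two-loop or three-loop model in this framework.

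A search through topologies can miss models in which one multiplet, or a SM field, fills several lines of a diagram. It must also be repeated at each loop order. Here we start from the field content and ask which accidental symmetries it breaks. Law and McDonald \cite{Law} and Klein, Lindner and Ohmer \cite{KLO} followed this strategy for Majorana neutrinos. Our rules are the following.
\begin{itemize}
\item A model adds irreducible multiplets, with arbitrary representations and charges, to Eq.~\eqref{fields}. As in Ref.~\cite{JVS}, a multiplet is one scalar or one vector-like fermion with three generations. The lower bounds below hold for any number of generations and also allow Majorana fermions.
\item Every renormalizable gauge-invariant term is present with a generic coefficient, and we work in perturbation theory.
\item Only $H$ and $\sigma$ condense spontaneously. Other scalars have only the vacuum expectation values (VEVs) that these induce.
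\item In an \emph{$\ell$-loop model}, $h$ is generated with rank two at $\ell$ loops, and no neutrino gets a mass at fewer loops from an operator of any dimension.
\end{itemize}

Our first result is a complete classification. \emph{Among the models with at most two new multiplets and no tree-level neutrino mass, exactly the ten of Table~\ref{ten} have more than one massive neutrino. Eight are one-loop models and two are two-loop models.} Together with three further constructions, this gives our second result, the exact minima of Table~\ref{minima}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Allowed new multiplets & One loop & Two loops & Three loops\\\hline\hline
Any & 2 (2) & \textbf{2} (4) & \textbf{3} (6; 4 at $d=7$)\\
Scalars only & 2 (2) & \textbf{3} (4) & \textbf{3} (6; 4 at $d=7$)\\
Color singlets only & 2 (2) & \textbf{3} (4) & $\geq3$\\
Including a dark matter candidate & 3 (3) & \textbf{3} (4) & $\geq3$\\\hline
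\end{tabular}
\caption{Minimal number of multiplets beyond Eq.~\eqref{fields}. The smallest counts in Refs.~\cite{Saad,JVS} are in parentheses. The two entries marked $\geq3$ are lower bounds only.}\label{minima}
\end{table}

Section~\ref{class} proves the classification and lists the one-loop models. Sections~\ref{two} and \ref{three} treat two and three loops, and Section~\ref{dm} treats dark matter. We conclude in Section~\ref{con}.

\section{Search for models with at most two new multiplets}\label{class}

\subsection{Nomenclature and selection rules}

We write $q$ for the $B-L$ charge and $N$ for $N_{1,2}$. The SM fermions are $Q,u,d,L,e$. \emph{Lepton number} is $+1$ for $L$, $-1$ for $e$, and zero for $N$ and $N_0$. A multiplet is identified with its conjugate.

Suppose that a generation-independent phase rotation preserves the Lagrangian but not $\Ofive$. By combining it with hypercharge and $B-L$ rotations we can make it act trivially on $H$ and $\sigma$. It is then unbroken and forbids $\nu_LN$ to all orders. At most one neutrino is massive, and we say that the model \emph{fails}. In particular, a model fails unless it has a vertex odd in $N$ and a vertex odd in $\sigma$. It also fails if lepton number can be extended to the new fields as a symmetry.

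Each of the multiplets
\begin{equation}
\text{scalars: }(1,2,\tfrac12,-3),\ (1,2,\tfrac12,6);\qquad\text{fermions: }(1,1,0,-1),\ (1,2,-\tfrac12,-4)\label{tree}
\end{equation}
gives a tree-level mass by itself. The scalars couple to $LN$ or $LN_0$ and have induced VEVs, and the fermions mediate a Dirac seesaw. We exclude these four from now on.

A pair of SM fermions has $|q|\in\{0,\frac23,\frac43,2\}$. The other pairs of original fermions have the charges
\begin{equation}
\begin{array}{c|cccccc}
f&L&e&u,d&Q&N&N_0\\\hline
q(Nf)&3&5&11/3&13/3&8&-1\\
q(N_0f)&-6&-4&-16/3&-14/3&-1&-10
\end{array}\label{pairs}
\end{equation}
Since $u$ and $d$ differ in $|Y|$, a scalar that couples to one of these pairs couples to no other pair of original fermions.

Finally, consider a connected diagram with $\ell$ loops, $E$ external legs and $n_v$ legs at vertex $v$. It obeys
\begin{equation}
\sum_v(n_v-2)=E-2+2\ell .\label{count}
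\end{equation}
We use $E=4$ in the symmetric phase to find the diagrams for $\Ofive$. We use $E=2$ in the broken phase to exclude masses at lower order. There the VEVs are absorbed into the vertices, which all have $n_v\ge2$, so operators of every dimension are covered at once.

\subsection{Models with only fermions or only scalars}

\case{No new scalar}
Follow the open fermion line of a mass diagram from $N$ to $L$. Every fermion on it is colorless and has $q\equiv\pm1$ mod $3$. Label it by the values $(Y,q)$ of itself or of its conjugate, whichever has $q\equiv-1$. The labels of $N,N_0,L,e$ are $(0,-4)$, $(0,5)$, $(-\frac12,-1)$, $(-1,-1)$. A Yukawa vertex moves the label by one step, $(\pm\frac12,0)$ or $(0,\pm3)$. Other vertices preserve the representation.

When the line leaves the representation $(1,1,0,-4)$ for the last time, it must enter $(1,1,0,-7)$ or $(1,2,\frac12,-4)$, because the other two options are in Eq.~\eqref{tree}. Both labels are at least three steps from $L$, $e$ and $N_0$. The line must therefore pass through two further new multiplets. So two new fermions are not enough.

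\case{No new fermion}
The $N$-odd vertex is $XNf$, where $X$ is a new scalar and $f\in\{e,u,d,Q,N_0\}$. Let $X'$ be the second scalar, if there is one.

Suppose first that $X'$ couples to no pair of SM fermions with non-zero lepton number. Keep all scalars fixed, and rotate $N$, $N_0$, lepton number and baryon number by angles $\alpha_N,\alpha_0,\alpha_L,\alpha_B$. Each new scalar imposes at most one linear condition on the angles. The model fails unless these conditions imply $\alpha_N+\alpha_L=0$. One condition must then involve $\alpha_L$, so it comes from the pair $Ne$ or $N_0e$. The other must come from $NN$ or $NN_0$, respectively. In both cases the new scalars are $(1,1,-1,q)$ and $(1,1,0,q')$. Since $H\epsilon H=0$, the potential conserves the number of the charged one. Lepton number can be extended to it, and the model fails.

Hence $X'$ couples to a SM pair with non-zero lepton number. The possibilities are
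\begin{equation}
\begin{aligned}
|q|=2:&\quad(1,1,-1,-2),\ (1,3,-1,-2),\ (1,1,-2,-2),\\
|q|=\tfrac23:&\quad(3,1,-\tfrac13,-\tfrac23),\ (3,3,-\tfrac13,-\tfrac23),\ (3,1,-\tfrac43,-\tfrac23),\\
|q|=\tfrac43:&\quad(\bar3,2,-\tfrac16,-\tfrac43),\ (\bar3,2,-\tfrac76,-\tfrac43).
\end{aligned}\label{Xprime}
\end{equation}
If $f=N_0$, opposite rotations of $N$ and $N_0$ show that the model fails. Thus $q_X\in\{-5,-\frac{11}3,-\frac{13}3\}$.

The $\sigma$-odd vertex lies in the potential. It is odd in $X$, because $3q$ is odd for $X$ and $\sigma$ and even for $X'$ and $H$. The charges rule out terms with three powers of $X$ or of $\sigma$. They also rule out $X\sigma^*$ times at most two other fields, since $|q_X-3|>4$. So the vertex contains $X\sigma$, whose charge $-2$, $-\frac23$ or $-\frac43$ is cancelled by one or two powers of $X'$ or its conjugate.

Two powers would require a doublet $X$ and $|q_{X'}|=\frac23$, which gives half-integer total isospin. With one power, $|q_{X'}|=|q_X+3|$. By Eq.~\eqref{Xprime} the isospins of $X$ and $X'$ then differ by an integer, so no $H$ leg can be added. The vertex is $XX'^\dagger\sigma$, and $X'$ has the SM quantum numbers of $X$. Equation~\eqref{Xprime} contains such a field for $f=e,d,Q$ and none for $f=u$. This gives models 1--3 of Table~\ref{ten}.

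\subsection{Models with one scalar and one fermion}

Let the new fields be the scalar $X$ and the Weyl pair $F,F^c$, with mass term $MFF^c$. The $\sigma$-odd vertex contains two new fermions, no fermion, or one new and one original fermion. We take these cases in turn. In the first two we may assume that there is no vertex of the third kind.

\case{$\sigma$ couples to two new fermions}
Here $Y_F=0$ and $|q_F|=\frac32$, so only $X$ can join the new fermion to an original one. If it does, $3q_X$ is half-integer. The $N$-odd vertex must then be of this type too, which gives $Y_X=0$. No new vertex then contains $L$ or $e$, and the model fails. If it does not, the $N$-odd vertex is $XNf$ with an original fermion $f\ne L$. This puts one condition on the four angles above. That condition is not $\alpha_N+\alpha_L=0$, so the model fails again.

\case{The $\sigma$-odd vertex is in the potential}
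The net power of $X$ in this vertex is one, two or three. If it is two, isospin forbids an $H$ leg. This leaves two possibilities:
\begin{itemize}
\item[(a)] $Y_X=0$ and $|q_X|\in\{1,\frac32,3,9\}$;
\item[(b)] $X=(1,2,\frac12,3)$ or $(1,3,1,\pm3)$, and $X$ has an induced VEV.
\end{itemize}
In neither case can $X$ join a SM fermion to another original fermion. The open fermion line therefore needs a vertex $nFS_1$ with $n\in\{N,N_0\}$. It also needs a vertex that joins $F$ or $F^c$ to $L$ or $e$ through $S_2$. Each $S_i$ is $H$, $X$, a conjugate of these, or a constant.

In case (a), one $S_i$ is $X^{(\dagger)}$ because $|q_n|\neq1$. The other is $H^{(\dagger)}$ because the lepton has hypercharge. The lepton is then $L$, and $|q_X|=|q_n\pm1|\in\{3,4,5,6\}$. So $|q_X|=3$, and the vertices are $NFS_1$ and $LF^cS_2$. Either $F$ is in Eq.~\eqref{tree}, or $F=(1,3,0,-1)$ and $X=(1,3,0,-3)$. In the latter case $H^\dagger XH\sigma$ induces $\langle X\rangle$, which gives a tree-level seesaw.

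In case (b), $q_F\equiv-1$ mod $3$, so the second vertex is $LF^cS_2$ or $eFS_2$. The first choice gives a tree-level seesaw. Both $S_i$ have VEVs, and a Clebsch--Gordan coefficient for adding isospin $\frac12$ is non-zero whenever the three states exist. The second choice requires $S_1$ and $S_2$ to have equal isospin, with
\[
Y(S_1)-Y(S_2)=1,\qquad q(S_1)-q(S_2)=1-q_n\in\{-3,6\}.
\]
The only solution is $n=N_0$ and $S_1=S_2^\dagger=X=(1,2,\frac12,3)$. Then $F=(1,2,-\frac12,2)$, which allows the vertex $F^cL\sigma$. This belongs to the remaining case.

\case{$\sigma$ mixes the new fermion with an original fermion $f$}
Let $F$ have the SM quantum numbers of $f$, with $q_F=q_f+3j$ and $j=\pm1$. The vertex is $F^cf\sigma^j$, where $\sigma^{-1}$ means $\sigma^*$. By Eqs.~\eqref{fields} and \eqref{pairs}, the only two original fermions that $F$ could connect without $X$ are $N$ and $L$, and then $F$ is in Eq.~\eqref{tree}. Terms with $FF$ or $F^cF^c$ and no $X$ are forbidden by $B-L$. If we rotate $F$ like $f\sigma^j$, only vertices containing $X$ can therefore break the accidental symmetries.

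In particular, there must be a Yukawa coupling $Xng$ that carries $N$ number. Here $n=N$, or possibly $n=F,F^c$ if $f=N$. If $X$ is a SM singlet, all its couplings conserve lepton number. So $X$ has the SM quantum numbers of a SM fermion or of its conjugate.

We next show that the potential conserves $X$ number. For colored $X$, a term $X^3$ has one leg left, and this cannot cancel both $3Y_X\ne0$ and $3q_X\neq0$. For a charged singlet, a term that violates $X$ number would need $H\epsilon H=0$. For a colorless doublet such a term needs $|q_X|\in\{0,3,6\}$, and then $X$ has an induced VEV. The pair $ng$ is then $NL$, or $FL$ with $f=N$, or $NF$ with $f=L$, and each gives a tree-level mass.

It follows that $X$ needs a second Yukawa coupling, since otherwise its phase could compensate any rotation. If $f$ is $N$ or $N_0$, there is none. Indeed, $|q_X|\geq3$ excludes pairs of SM fermions, and the singlets $N,N_0,F,F^c$ have distinct charges. Hence $f$ is a SM fermion and the first coupling is $XNg$.

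Write $q=b+3\delta$, where
\begin{equation}
\delta(\text{SM})=0,\qquad\delta(N)=1,\qquad\delta(N_0)=-2,\qquad\delta(F)=-\delta(F^c)=j .
\end{equation}
Then $b$ is the conventional $B-L$. For a fermion pair it is $0,\pm\frac23,\pm\frac43$ or $\pm2$, and these values are distinct mod $3$. So all pairs that couple to $X$ have the same $b$ and the same $\delta$. Pairs that couple to $X^\dagger$ have the opposite values. Moreover, $5b-4Y\equiv1$ mod $4$ for $F$ and for every original fermion, while $5b-4Y\equiv-1$ for $F^c$. Hence either every Yukawa coupling of $X$ contains exactly one $F^c$, or none does.

Suppose $g=F^c$. A coupling $Xg'F^c$ forces $g'=N$, so it is not new. A coupling $X^\dagger g'F^c$ requires $Y_{g'}=2Y_F$ and $\delta(g')=2j-1\in\{1,-3\}$. The second condition gives $g'=N$ or $F$, and the first then gives $Y_F=0$, which is false. Thus $g$ is a SM fermion or $F$.

The case in which $g$ has the quantum numbers of $L$ gave a tree-level mass above. In the other cases lepton number can be extended to $X$ unless the following second coupling is present:
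\begin{equation}
XNe:\ X^\dagger LL;\qquad XNQ:\ X^\dagger dL;\qquad XNd:\ X^\dagger QL\ \text{ or }\ Xue .\label{second}
\end{equation}
Here $F$ may stand in for $f$. For $XNu$ there is no coupling with a lepton. A coupling $XF^cF^c$ imposes the same charges as $X^\dagger FF$ and need not be listed.

It remains to match $\delta$. If $g=F$, the second pair in Eq.~\eqref{second} contains no $F$. Then $\delta(NF)=1+j=0$, which gives models 4--6. If $g$ is a SM fermion, $\delta(Ng)=1$, so the second pair contains exactly one $F$. We need $j=-1$ if this pair couples to $X^\dagger$, and $j=+1$ if it couples to $X$. Replacing $L$ by $F$ gives a fermion of Eq.~\eqref{tree}. Replacing $d$, $Q$, $e$ or $u$ gives models 7, 8, 9 and 10.

This exhausts all cases. Every model with at most two new multiplets that is not in Table~\ref{ten} either fails or has a tree-level mass.

\begin{table}[t]
\centering
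\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{
\begin{tabular}{|c|l|l|l|c|c|}\hline
Model&Scalar $X$&Second multiplet&Relevant terms&Loops&Name in \cite{JVS}\\\hline\hline
1&$(1,1,-1,-5)$&$X'(1,1,-1,-2)$&$XNe,\ X'^\dagger LL,\ XX'^\dagger\sigma$&1&T1-i-1-A\\
2&$(3,1,-\frac13,-\frac{11}3)$&$X'(3,1,-\frac13,-\frac23)$&$XNd,\ X'^\dagger QL,\ XX'^\dagger\sigma$&1&T1-i-1-A(C)\\
3&$(\bar3,2,-\frac16,-\frac{13}3)$&$X'(\bar3,2,-\frac16,-\frac43)$&$XNQ,\ X'^\dagger dL,\ XX'^\dagger\sigma$&1&T1-i-1-B(C)\\\hline
4&$(1,1,-1,-2)$&$F(1,1,1,-2)$&$XNF,\ X^\dagger LL,\ F^ce\sigma^*$&1&T1-i-3-A\\
5&$(3,1,-\frac13,-\frac23)$&$F(\bar3,1,\frac13,-\frac{10}3)$&$XNF,\ X^\dagger QL,\ F^cd\sigma^*$&1&T1-i-3-A(C)\\
6&$(\bar3,2,-\frac16,-\frac43)$&$F(3,2,\frac16,-\frac83)$&$XNF,\ X^\dagger dL,\ F^cQ\sigma^*$&1&---\\
7&$(\bar3,2,-\frac16,-\frac{13}3)$&$F(\bar3,1,\frac13,-\frac{10}3)$&$XNQ,\ X^\dagger FL,\ F^cd\sigma^*$&1&T1-i-3-B(C)\\
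8&$(3,1,-\frac13,-\frac{11}3)$&$F(3,2,\frac16,-\frac83)$&$XNd,\ X^\dagger FL,\ F^cQ\sigma^*$&1&---\\\hline
9&$(3,1,-\frac13,-\frac{11}3)$&$F(1,1,1,4)$&$XNd,\ XuF,\ F^ce\sigma$&\textbf{2}&---\\
10&$(3,1,-\frac13,-\frac{11}3)$&$F(\bar3,1,-\frac23,\frac83)$&$XNd,\ XFe,\ F^cu\sigma$&\textbf{2}&---\\\hline
\end{tabular}}
\caption{All radiative models with at most two new multiplets and two massive neutrinos. $X'$ is a scalar and $F$ is a vector-like fermion.}\label{ten}
\end{table}

\subsection{The minimal one-loop models}

No multiplet in Table~\ref{ten} has a neutral component, so none of these models has a tree-level mass. In models 1--8 the three listed terms and one SM Yukawa vertex close a single loop. We use Euclidean momenta and write $\int_k=\int d^4k/(2\pi)^4$. Then $h/\Lambda$ is proportional to the product of the couplings and to
\begin{equation}
\int_k\frac1{k^2(k^2+m_1^2)(k^2+m_2^2)}=\frac{1}{16\pi^2}\,\frac{\ln(m_1^2/m_2^2)}{m_1^2-m_2^2}>0 ,
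\end{equation}
where $m_{1,2}$ are the two new masses. The product of couplings generically has rank two, so these are one-loop models. Model 1 goes back to Refs.~\cite{Kanemura,Calle,Saad}. Models 6 and 8 are versions of the diagram T1-i-3 of Ref.~\cite{JVS} with a vector-like quark doublet.

Table~\ref{ten} also tests larger models. The contents T2-i-11-C(C), T2-iii-1-A and T2-iii-1-A(C) of Ref.~\cite{JVS} contain models 2, 4 and 5, respectively. They have one-loop masses once all allowed couplings are included.

\section{Search for minimal two-loop models}\label{two}

One argument excludes lower orders in all the two-loop models of this paper. In each of them $N_0$ has only gauge interactions and stays massless. A single Yukawa coupling $y_1$ violates $N$ number, so every mass diagram contains it. A common phase rotation of the new scalars with non-zero hypercharge preserves the potential. The diagram therefore needs a second Yukawa vertex with such a scalar. Neither vertex contains $\nu_L$, and $\nu_L$ has no mass mixing, so a third trilinear vertex is needed. Equation~\eqref{count} with $E=2$ gives $\ell\ge2$.

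We compute $h/\Lambda$ in the symmetric phase at zero external momenta. We neglect the Higgs mass against the new masses and drop overall phases. We will use the four-dimensional angular average
\begin{equation}
\Big\langle\frac1{(k-l)^2}\Big\rangle=\frac1{\max(k^2,l^2)} .\label{avg}
\end{equation}
In this section an antisymmetric contraction of two Higgs doublets produces two diagrams of opposite sign. This mechanism is known from Refs.~\cite{Sierra,CFH,JVS}. We must check that the two diagrams do not cancel.

\subsection{Search for minimal two-loop models without colored particles}

Take the three scalars
\begin{equation}
\eta_1(1,1,-1,-5),\qquad\eta_2(1,1,-2,-2),\qquad\phi(1,2,-\tfrac32,-2).\label{modelS}
\end{equation}
This is the model T-II-S-iii of Ref.~\cite{Saad} with its second Higgs doublet removed. Apart from terms invariant under every phase rotation, the new interactions are
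\begin{equation}
-\mathcal L\supset y_1\,eN\eta_1+\tfrac12y_2\,ee\,\eta_2+\mu\,\eta_2\,\phi^\dagger H+\lambda\,\eta_1^*(\phi\epsilon H)\sigma^*+h.c.
\end{equation}
To see that the potential has nothing else, let a term have net powers $a_1,a_2,a_3$ of $\eta_1,\eta_2,\phi$. Their sum is a multiple of $3$ by $B-L$, and hypercharge excludes $\pm3$. So the sum vanishes, and the powers of $\sigma$ and $H$ are $a_1$ and $a_2-a_1$. With at most four legs, the non-zero solutions are $(a_1,a_2)=\pm(1,0)$ and $\pm(0,1)$.

Rotating $N,\eta_1,\phi,\eta_2,e$ in turn shows that $\Ofive$ needs the vertices $y_1,\lambda,\mu,y_2^*,y_e$. At two loops these saturate Eq.~\eqref{count}. The Higgs line from the $y_e$ vertex ends on the $\lambda$ vertex or on the $\mu$ vertex, and the tensor $\epsilon$ gives the two choices opposite signs. Let the $e$ lines next to $N$ and next to $L$ carry momenta $k$ and $p$, and put $l=k-p$. Then
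\begin{equation}
\frac h\Lambda=\lambda\mu K\;y_ey_2^*y_1,\qquad
K=\int_k\!\int_p\frac{k\cdot p}{k^2p^4(k^2+m_{\eta_1}^2)(l^2+m_{\eta_2}^2)}\left[\frac1{l^2+m_\phi^2}-\frac1{k^2+m_\phi^2}\right].
\end{equation}
Differentiating Eq.~\eqref{avg} with respect to $k$ shows that the average of $p_\mu/p^4$ over the direction of $l$ is $\theta(k^2-l^2)\,k_\mu/k^4$. With $s=k^2$ and $t=l^2$ we obtain
\begin{equation}
K=\frac1{(16\pi^2)^2}\int_0^\infty\! ds\int_0^s\! dt\,\frac{t\,(s-t)}{s\,(s+m_{\eta_1}^2)(s+m_\phi^2)(t+m_{\eta_2}^2)(t+m_\phi^2)} .
\end{equation}
This is finite and positive for all masses, and $y_ey_2^*y_1$ generically has rank two. So Eq.~\eqref{modelS} is a two-loop model. The entries of Table~\ref{ten} that are colorless or purely scalar are all one-loop models. Three is therefore the minimum in both of these classes.

\subsection{Search for minimal two-loop models with colored particles}

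Models 9 and 10 contain the leptoquark $\chi(3,1,-\frac13,-\frac{11}3)$ and one iso-singlet vector-like fermion, which is a charged lepton or an up-type quark. Matching $\delta$ as in Section~\ref{class} shows that the complete new Yukawa sectors are
\begin{align}
\text{model 9:}\quad-\mathcal L&\supset y_1\,dN\chi+y_2\,uF\chi+y_3\,eF^c\sigma+MFF^c+h.c.,\\
\text{model 10:}\quad-\mathcal L&\supset y_1\,dN\chi+y_2\,eF\chi+y_3\,uF^c\sigma+MFF^c+h.c.
\end{align}
Flavor indices follow the order of the fields, and we take a common mass $M$ for brevity. The gauge symmetry forbids $\chi^\dagger QL$, which would close a single loop. It also forbids all diquark couplings of $\chi$, so baryon number is conserved.

At tree level both models produce the right-handed charged-current operator $(Nd)(ue)^\dagger\sigma^*$. Such currents are known to feed into Dirac masses at two loops, in left-right models \cite{BabuHe} and in effective-theory estimates \cite{Ito,RSZ}. Here this effect is finite and is the only source of the mass.

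Rotating $N,\chi,F,d,u,e$ in turn shows that $\Ofive$ needs the six vertices $y_1,y_2^*,y_3^*,y_d^*,y_u,y_e$. At two loops these saturate Eq.~\eqref{count}. They also fix the fermion line, which in model 9 is
\begin{equation}
N\xrightarrow{\ \chi\ }d\xrightarrow{\ H\ }Q\xrightarrow{\ H\ }u\xrightarrow{\ \chi\ }F\xrightarrow{\ \sigma\ }e\xrightarrow{\ H\ }L .
\end{equation}
In model 10 the second $\chi$ and the $\sigma$ change places. The Higgs line from the last vertex ends on the $y_d$ vertex or on the $y_u$ vertex, again with opposite signs.

Let $d$ carry momentum $k$, $u$ carry $k+p$ and $e$ carry $p$. Then $Q$ carries $k+p$ in the first diagram and $k$ in the second. With $S(k)=\slashed k/k^2$, the massless fermion propagators combine into
\begin{equation}
S(p)\,S(k+p)\,\big[S(k)-S(k+p)\big]\,S(k)=S(p)\,\frac{(\slashed k+\slashed p)-\slashed k}{k^2(k+p)^2}=\frac1{k^2(k+p)^2}.
\end{equation}
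The $\chi$, $H$ and $F$ lines supply $1/(k^2+m_\chi^2)$, $1/p^2$ and $M/(p^2+M^2)$, and color gives a factor $3$. In model 10 the $F$ line carries $k+p$, and the substitution $p\to-k-p$ leads to the same integral. Thus
\begin{equation}
\frac h\Lambda=3MJ\;y_e\,C\,y_u^Ty_d^*\,y_1,\qquad J=\int_k\!\int_p\frac1{k^2(k^2+m_\chi^2)\,p^2(p^2+M^2)\,(k+p)^2},
\end{equation}
with $C=y_3^*y_2^\dagger$ in model 9 and $C=y_2^*y_3^\dagger$ in model 10.

Put $r=m_\chi^2/M^2$ and $\mathcal F(r)=(16\pi^2)^2M^2J$. Equation~\eqref{avg} gives
\begin{equation}
\mathcal F(r)=\int_0^\infty\!\!\int_0^\infty\frac{ds\,dt}{(s+r)(t+1)\max(s,t)}=\frac{G(r)}r+G\Big(\frac1r\Big),\qquad G(r)=\int_0^\infty\frac{r\ln(1+s)}{s(s+r)}\,ds .
\end{equation}
Since $G(0)=0$ and $G'(r)=\ln r/(r-1)$, we have $G(r)=\frac{\pi^2}6-\mathrm{Li}_2(1-r)$. The mass matrix is
\begin{equation}
m_\nu=m_0\;y_e\,\hat C\,y_u^Ty_d^*\,y_1,\qquad m_0=\frac{3\langle H\rangle\,\mathcal F(r)}{(16\pi^2)^2},\qquad\hat C=\frac{\langle\sigma\rangle}{M}\,C .\label{mass}
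\end{equation}
The function $\mathcal F$ is finite and positive. It has $\mathcal F(1)=\pi^2/3$, and $\mathcal F\simeq\frac12\ln^2r-\ln r+1+\frac{\pi^2}3$ for $r\ll1$.

Equation~\eqref{mass} can reproduce any $3\times2$ mass matrix. Choose bases in which $y_e=\mathrm{diag}(\hat y_e,\hat y_\mu,\hat y_\tau)$, $y_u^Ty_d^*=\mathrm{diag}(s_1,s_2,s_3)$ and $(m_\nu)_{e2}=0$. It is enough to take the non-zero entries
\begin{equation}
(y_1)_{31}=(y_1)_{22}=1,\qquad\hat C_{\alpha3}=\frac{(m_\nu)_{\alpha1}}{m_0\hat y_\alpha s_3},\qquad\hat C_{\alpha2}=\frac{(m_\nu)_{\alpha2}}{m_0\hat y_\alpha s_2}.\label{fit}
\end{equation}
So models 9 and 10 are two-loop models, which completes the proof of the classification. The matrix $\hat C$ in Eq.~\eqref{fit} has rank two, so two generations of $F$ already suffice.

An order-of-magnitude estimate indicates that the couplings can be perturbative. For $M=10^3m_\chi$ we have $\mathcal F\simeq113$ and $m_0\simeq2.4$~GeV. Take $s_3\simeq y_ty_b\sim5\times10^{-3}$ and $s_2\simeq y_cy_s\sim3\times10^{-7}$. The smallest denominator needed in Eq.~\eqref{fit} is then $m_0\hat y_\mu s_2\sim0.4$~eV, so $|\hat C|\lesssim0.1$ for either mass ordering. This estimate does not resum the logarithms of $r$.

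\section{Search for minimal three-loop models}\label{three}

Table~\ref{ten} has no entry beyond two loops, so a three-loop model needs at least three multiplets. We now show that the three scalars
\begin{equation}
\eta(1,1,-1,-5),\qquad T_1(3,3,-\tfrac13,-\tfrac23),\qquad T_2(3,3,-\tfrac13,-\tfrac{11}3)\label{modelT}
\end{equation}
suffice. With color indices $A,B,C$ and isospin indices $I,J,K$, their phase-sensitive interactions are
\begin{align}
-\mathcal L\supset{}&y_1\,eN\eta+y_2\,T_1^{I\dagger}(Q\epsilon\tau^IL)+\tfrac12y_3\,\epsilon^{ABC}\,T^I_{1A}(Q_B\epsilon\tau^IQ_C)\nonumber\\
&+\mu\,T_2^\dagger T_1\sigma^*+\tfrac12\lambda\,\eta^*\epsilon^{ABC}\epsilon^{IJK}\,T_{2A}^IT_{1B}^JT_{1C}^K+h.c.,
\end{align}
where $y_3$ is antisymmetric in flavor. Vertices with three leptoquarks have been studied in connection with proton decay \cite{DFS}.

The potential has no other phase-sensitive term. Let a term have net powers $a_0,a_1,a_2$ of $\eta,T_1,T_2$. Up to conjugation, color requires $a_1+a_2=0$ or $3$. In the first case $B-L$ makes $a_0$ a multiple of $3$, and hypercharge requires $2a_0$ powers of $H$. So $a_0=0$, which leaves the $\mu$ term. In the second case the one remaining leg must carry $Y=1$. It is $\eta^*$, and $B-L$ then gives $a_2=1$.

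In a mass diagram, let $n_x$ be the number of vertices $x$ minus the number of their conjugates. Rotating $N,\eta,T_2,T_1$ and the quarks gives
\begin{equation}
n_{y_1}=n_\lambda=n_\mu=1,\qquad n_{y_2}-n_{y_3}=3,\qquad n_{y_2}+2n_{y_3}=0 .
\end{equation}
Hence $n_{y_2}=2$ and $n_{y_3}=-1$. In the broken phase these four Yukawa vertices and the quartic vertex contribute $6$ to Eq.~\eqref{count}. So $\ell\geq3$, to all orders in the VEVs. The field $N_0$ has only gauge interactions and stays massless.

In the symmetric phase, rotating $e$ shows that one vertex $y_e^*$ is also needed. At three loops Eq.~\eqref{count} is then saturated, and the only possible fermion line is
\begin{equation}
N\xrightarrow{\ \eta\ }e\xrightarrow{\ H\ }L\xrightarrow{\ T_1\ }Q\xrightarrow{\ T_1\ }Q\xrightarrow{\ T_1\ }L .
\end{equation}
The Higgs leg is external, and the four new scalar lines meet at the $\lambda$ vertex. There are three diagrams, according to which leptoquark line carries the $\mu$ insertion.

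The tensor $\epsilon^{ABC}\epsilon^{IJK}$ is symmetric under permutations of the three leptoquarks, so the three diagrams have the same group factor. Its modulus is $36$, since $\epsilon^{ABC}\epsilon_{ABC}=6$ and $\epsilon^{IJK}\tau^I\tau^J\tau^K=6i$. Define $D(p)=1/(p^2+m_{T_1}^2)$ and $\tilde D(p)=D(p)/(p^2+m_{T_2}^2)$. Let $e$ carry momentum $k$ and the two quarks carry $p$ and $l$. Then
\begin{gather}
\frac h\Lambda=36\,\lambda\mu\,\mathcal I\;y_2^Ty_3^*y_2\,y_e^*\,y_1,\qquad \mathcal I=\int_k\!\int_p\!\int_l\frac{p\cdot l}{k^2(k^2+m_\eta^2)\,p^2\,l^2}\,W,\\
W=\tilde D(k-p)D(p-l)D(l)+D(k-p)\tilde D(p-l)D(l)+D(k-p)D(p-l)\tilde D(l).\nonumber
\end{gather}
The integral and all its subintegrals have negative ultraviolet degree, and there is no infrared divergence.

To find the sign of $\mathcal I$, pair each $l$ with $-l$. The functions $D$ and $\tilde D$ are positive and decrease with the squared momentum. Hence $W(l)>W(-l)$ whenever $p\cdot l>0$, and $\mathcal I>0$ for all masses.

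The matrix $y_2^Ty_3^*y_2$ is an arbitrary antisymmetric matrix, so its image can be any plane in flavor space. With $y_1$ free, every rank-two mass matrix is obtained. Thus Eq.~\eqref{modelT} is a three-loop model with the smallest possible number of multiplets.

Exchange of $T_1$ mediates proton decay, so this model needs a very high mass scale. The neutrino mass does not decouple in that limit. It is unchanged when $\mu$, $\langle\sigma\rangle$ and the scalar masses are scaled together.

\section{Possible dark matter candidates}\label{dm}

If some fields have half-integer $q$, the unbroken subgroup of $U(1)_{B-L}$ contains a $\mathcal Z_2$ under which they are odd \cite{Bonilla,JVS}. The lightest of them is a dark matter candidate if it is neutral and colorless. Table~\ref{ten} has no such field, so a radiative model with dark matter needs at least three multiplets. At one loop this number is reached by the model T1-ii-1-A of Refs.~\cite{Calle,Bonilla,JVS}. At two loops it is reached by two scalars and a vector-like doublet,
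\begin{equation}
\eta_1(1,1,-1,-5),\qquad\eta_2(1,1,0,-\tfrac32),\qquad F(1,2,\tfrac12,\tfrac52).
\end{equation}
The phase-sensitive terms are
\begin{align}
-\mathcal L\supset{}&y_1\,eN\eta_1+y_2\,(L\epsilon F)\eta_2+\tfrac12y_3\,(F^c\epsilon F^c)\eta_1^*+\tfrac12y_4\,(F\epsilon F)\eta_1\nonumber\\
&+\tfrac12\mu\,\eta_2^2\sigma+MFF^c+h.c.,
\end{align}
with $y_3$ and $y_4$ antisymmetric. The argument at the start of Section~\ref{two} excludes tree-level and one-loop masses.

Rotating $N,\eta_1,F,\eta_2,e$ shows that a two-loop diagram for $\Ofive$ contains $y_1$, $y_e^*$, $\mu^*$, two vertices $y_2$, and either $y_3$ or $y_4^*$. The fermion line is
\begin{equation}
N\xrightarrow{\ \eta_1\ }e\xrightarrow{\ H\ }L\xrightarrow{\ \eta_2\ }F\xrightarrow{\ \eta_1\ }F\xrightarrow{\ \eta_2\ }L .
\end{equation}
The part of $h/\Lambda$ that is proportional to $y_3$ equals
\begin{equation}
\mu^*\,y_2y_3y_2^T\,y_e^*\,y_1\int_k\!\int_p\frac{M^2}{k^2(k^2+m_{\eta_1}^2)\,[(k+p)^2+M^2]\,(p^2+M^2)\,(p^2+m_{\eta_2}^2)^2}.
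\end{equation}
The integral is finite and positive, and the flavor matrix generically has rank two. The $y_4^*$ part has $p\cdot(k+p)$ in place of $M^2$ and is also finite. It cannot cancel the first part for generic couplings, because $y_4$ is independent of $y_3$. So this is a two-loop model.

The fields $\eta_2$ and $F$ are odd under the $\mathcal Z_2$. The $\mu$ term splits $\eta_2$ into two real singlets. The lighter one is stable if it lies below $F$.

\section{Conclusions}\label{con}

We have classified, to all loop orders, the extensions of the $\{5,-4,-4\}$ model by at most two multiplets. A single multiplet never gives two massive neutrinos without a tree-level mass, and exactly ten pairs do. Two of these pairs generate the mass first at two loops. Each consists of one iso-singlet leptoquark and one iso-singlet vector-like fermion. They conserve baryon number, and their mass matrix, Eq.~\eqref{mass}, is known in closed form.

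The minimal numbers of new multiplets at one, two and three loops are therefore $2$, $2$ and $3$. With scalars alone they are $2$, $3$ and $3$. At two loops the minimum is also $3$ if color is excluded or if dark matter is required.

We have not determined the minimum beyond three loops, nor the three-loop minimum without color or with dark matter. In these cases the classification gives only the lower bound of three. The flavor, collider and relic-density constraints on the new models also remain to be studied.

\begin{thebibliography}{99}
\bibitem{Montero} J.~C.~Montero and V.~Pleitez, \emph{Gauging $U(1)$ symmetries and the number of right-handed neutrinos}, arXiv:0706.0473.
\bibitem{MaSri} E.~Ma and R.~Srivastava, \emph{Dirac or inverse seesaw neutrino masses with $B-L$ gauge symmetry and $S_3$ flavor symmetry}, arXiv:1411.5042.
\bibitem{YaoDing} C.-Y.~Yao and G.-J.~Ding, \emph{Systematic analysis of Dirac neutrino masses from a dimension five operator}, arXiv:1802.05231.
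\bibitem{Calle} J.~Calle, D.~Restrepo, C.~E.~Yaguna and \'O.~Zapata, \emph{Minimal radiative Dirac neutrino mass models}, arXiv:1812.05523.
\bibitem{Bonilla} C.~Bonilla, S.~Centelles Chuli\'a, R.~Cepedello, E.~Peinado and R.~Srivastava, \emph{Dark matter stability and Dirac neutrinos using only Standard Model symmetries}, arXiv:1812.01599.
\bibitem{Saad} S.~Saad, \emph{Simplest radiative Dirac neutrino mass models}, arXiv:1902.07259.
\bibitem{JVS} S.~Jana, Vishnu P.K.\ and S.~Saad, \emph{Minimal realizations of Dirac neutrino mass from generic one-loop and two-loop topologies at $d=5$}, arXiv:1910.09537.
\bibitem{CCPS} S.~Centelles Chuli\'a, R.~Cepedello, E.~Peinado and R.~Srivastava, \emph{Systematic classification of two loop $d=4$ Dirac neutrino mass models and the Diracness-dark matter stability connection}, arXiv:1907.08630.
\bibitem{Majumdar} C.~Majumdar, U.~Patel, S.~Senapati and S.~Patra, \emph{Radiative Dirac neutrino masses and dark matter in a $U(1)_{B-L}$ extended model}, arXiv:2601.19454.
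\bibitem{Escalona} P.~Escalona, G.~Gambini, V.~Pereira, C.~A.~de~S.~Pires and F.~S.~Queiroz, \emph{$N_{\rm eff}$, radiative Dirac neutrinos, and flavor physics from leptoquarks}, arXiv:2611.14616.
\bibitem{Law} S.~S.~C.~Law and K.~L.~McDonald, \emph{The simplest models of radiative neutrino mass}, arXiv:1303.6384.
\bibitem{KLO} C.~Klein, M.~Lindner and S.~Ohmer, \emph{Minimal radiative neutrino masses}, arXiv:1901.03225.
\bibitem{Kanemura} S.~Kanemura, T.~Nabeshima and H.~Sugiyama, \emph{Neutrino masses from loop-induced Dirac Yukawa couplings}, arXiv:1106.2480.
\bibitem{Sierra} D.~Aristizabal Sierra, A.~Degee, L.~Dorame and M.~Hirsch, \emph{Systematic classification of two-loop realizations of the Weinberg operator}, arXiv:1411.7038.
\bibitem{CFH} R.~Cepedello, R.~M.~Fonseca and M.~Hirsch, \emph{Systematic classification of three-loop realizations of the Weinberg operator}, arXiv:1807.00629.
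\bibitem{BabuHe} K.~S.~Babu and X.-G.~He, \emph{Dirac neutrino masses as two loop radiative corrections}, Mod.\ Phys.\ Lett.\ A \textbf{4} (1989) 61.
\bibitem{Ito} T.~M.~Ito and G.~Pr\'ezeau, \emph{Neutrino mass constraints on $\beta$ decay}, arXiv:hep-ph/0410254.
\bibitem{RSZ} D.~J.~Robinson, B.~Shakya and J.~Zupan, \emph{Right-handed neutrinos and $R(D^{(*)})$}, arXiv:1807.04753.
\bibitem{DFS} I.~Dor\v{s}ner, S.~Fajfer and O.~Sumensari, \emph{Triple-leptoquark interactions for tree- and loop-level proton decays}, arXiv:2202.08287.
\end{thebibliography}

\end{document}
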